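\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of global well-posedness for the axisymmetric Boussinesq system with horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miao and Zheng proved that the three-dimensional Boussinesq system with horizontal viscosity and diffusion is globally well posed for axisymmetric data without swirl. We give an elementary proof of their theorem, with the same hypotheses and conclusions. Once the velocity is bounded in $H^1$, a single energy inequality for the difference of two solutions yields uniqueness, vertical regularity and continuity in time. The proof needs no Lipschitz bound on the velocity, no estimate of $u^r/r$ and no Littlewood--Paley theory. We also treat their second class of data, with bounded vorticity, by the maximum principle.
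\end{abstract}

\section{Introduction}

The Boussinesq equations couple the velocity $u$ of an incompressible fluid to a scalar $\rho$, which is carried by the flow and acts on it through buoyancy. In geophysical models the vertical dissipation is often neglected, and one arrives at
\begin{equation}\label{B}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta_hu+\nabla p=\rho e_z,\qquad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+u\cdot\nabla\rho-\Delta_h\rho=0,\\
\dv u=0,\qquad (u,\rho)|_{t=0}=(u_0,\rho_0),
\end{cases}
\end{equation}
where $\Delta_h=\partial_1^2+\partial_2^2$ and $p$ is the pressure.

In the plane, partial dissipation is enough for global regularity. D.~Chae \cite{Chae} and T.~Y.~Hou and C.~Li \cite{HL} treated dissipation in one equation only, while R.~Danchin and M.~Paicu \cite{DP} and C.~Cao and J.~Wu \cite{CW} treated dissipation in one direction only. For axisymmetric flows without swirl in $\RR^3$, with a full Laplacian in one equation, global solutions were constructed by H.~Abidi, T.~Hmidi and S.~Keraani \cite{AHK} and by T.~Hmidi and F.~Rousset \cite{HR1,HR2}.

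The axisymmetric problem for \eqref{B} was solved by C.~Miao and X.~Zheng \cite{MZ}. Their proof passes through a singular integral formula for $u^r/r$, a bound on $\nabla u$ in $L^1_tL^\infty$ obtained from smoothing in anisotropic Besov spaces, and a Besov theory for transport-diffusion equations. P.~Dreyfuss and H.~Houamed \cite{DH} later obtained existence and uniqueness under the weaker assumptions $u_0\in H^1$ and $\omega_0/r,\rho_0\in L^2$, using anisotropic paradifferential calculus. Our purpose is to prove the theorem of \cite{MZ} by $L^2$ energy estimates. We do not consider the rougher densities of \cite{DH}.

Let $(r,\theta,z)$ be cylindrical coordinates. We call a pair $(u,\rho)$ \emph{symmetric} if it is axisymmetric without swirl, that is,
\[
u=u^r(r,z)e_r+u^z(r,z)e_z,\qquad \rho=\rho(r,z).
\]
Equivalently, $u(Sx)=Su(x)$ and $\rho(Sx)=\rho(x)$ for every orthogonal matrix $S$ fixing $e_z$. For such a pair the vorticity $\omega=\curl u$ has the form $\omega_\theta e_\theta$. With $\Omega:=\omega_\theta/r$ and $x^\perp:=(-x_2,x_1,0)=re_\theta$, we have
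\begin{equation}\label{axi}
\omega=\Omega x^\perp,\qquad \omega\cdot\nabla u=\Omega u^re_\theta,\qquad \curl(\rho e_z)=-\partial_r\rho\,e_\theta .
\end{equation}
The scalar $\Omega$ is the quantity written $\omega/r$ in the statements of \cite{MZ}.

The proof has two steps. The first is the $H^1$ bound on $u$, and here the ideas are due to Miao and Zheng. We use their unknown $\Gamma=\Omega-\rho/2$ from \cite{MZ}. We bound the stretching term $\int u^r\Omega\,\omega_\theta\dd x$ directly by an anisotropic inequality, as they did for a related system in \cite{MZ2}.

The main simplification is in the second step. We take $W=(u,\rho,\omega)$ as the unknown and estimate the $L^2$ energy balance for the difference of two solutions. All nonlinear terms have the form $v\cdot\nabla f$ with $\dv v=0$, and one inequality controls them. It rests on the observation, used by J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{CDGG}, that $\partial_zv^z$ is a sum of horizontal derivatives. The difference of two densities is handled in this way in \cite{MZ}. The resulting estimate serves three purposes. For two solutions with the same data, it gives uniqueness. For a solution and its vertical translate, as in Nirenberg's method of difference quotients, it bounds $\partial_zW$. Since it is two-sided, it also shows that $\|\partial_zW(t)\|_{L^2}$ is continuous. In \cite{MZ} the Lipschitz bound is used for continuation, uniqueness and time continuity; here it is not needed at all.

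The main result is Theorem 1.1 of \cite{MZ}.

\begin{theorem}\label{thm1}
Let $(u_0,\rho_0)\in H^1\times H^{0,1}$ be symmetric, with $\dv u_0=0$, $\omega_0/r\in L^2$ and $\partial_z\omega_0\in L^2$. Then \eqref{B} has exactly one global solution satisfying
\begin{gather*}
u\in\CC(\RR_+;H^1)\cap L^2_\loc(\RR_+;H^{1,2}\cap H^{2,1}),\qquad
\partial_z\omega\in\CC(\RR_+;L^2)\cap L^2_\loc(\RR_+;H^{1,0}),\\
\Omega\in L^\infty_\loc(\RR_+;L^2)\cap L^2_\loc(\RR_+;H^{1,0}),\qquad
\rho\in\CC(\RR_+;H^{0,1})\cap L^2_\loc(\RR_+;H^{1,1}).
\end{gather*}
\end{theorem}

The method also covers the second class of data in \cite{MZ}. Let $L$ be the space of functions with $\sup_{2\le q<\infty}q^{-1}\|f\|_{L^q}<\infty$.

\begin{theorem}\label{thm2}
Let $(u_0,\rho_0)\in H^1\times H^{0,1}$ be symmetric, with $\dv u_0=0$ and $\omega_0/r\in L^2$. Then \eqref{B} has exactly one global solution such that
\[
u\in\CC_w(\RR_+;H^1)\cap L^2_\loc(\RR_+;H^{1,1}\cap H^{2,0}),\qquad \rho\in\CC_b(\RR_+;L^2),
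\]
and $\Omega$ and $\rho$ belong to the spaces of Theorem \ref{thm1}. If in addition $\omega_0\in L^\infty$, then $\omega\in L^\infty_\loc(\RR_+;L^\infty)$ and $\nabla u\in L^\infty_\loc(\RR_+;L)$.
\end{theorem}

\begin{remark}
Theorem 1.2 of \cite{MZ} assumes $\omega_0\in L^\infty$ throughout. Its arXiv version lists the space $H^{1,2}\cap H^{2,1}$ where we, like \cite{DH}, have $H^{1,1}\cap H^{2,0}$. This appears to be a misprint: by Remark \ref{misprint}, that regularity forces $\partial_z\omega_0\in L^2$.
\end{remark}

Section \ref{s2} collects the tools and Section \ref{s3} contains the two estimates. Theorem \ref{thm1} is proved in Section \ref{s4}. Section \ref{s5} is needed only for Theorem \ref{thm2}. The Appendix recalls the local theory of the fully parabolic system.

\medskip
\noindent\textbf{Notations:} We write $x=(x_h,z)$, $v=(v^h,v^z)$, $\nabla_h=(\partial_1,\partial_2)$ and $\RR_+=[0,\infty)$. The norm and inner product of $L^2(\RR^3)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and
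\[
[f]:=\|f\|^{1/2}\|\nabla_hf\|^{1/2}.
\]
The letter $C$ without a subscript denotes an absolute constant.

\section{Preliminaries}\label{s2}

\subsection{Function spaces and an anisotropic inequality}

The space $H^{j,k}$ consists of all $f$ with $(1+|\xi_h|^2)^{j/2}(1+\xi_3^2)^{k/2}\hat f\in L^2$. We set $H^\infty=\bigcap_mH^m$ and
\[
\EE:=L^\infty_\loc(\RR_+;L^2)\cap L^2_\loc(\RR_+;H^{1,0}).
\]
Note that $[f]\in L^4_\loc(\RR_+)$ for $f\in\EE$. If $\dv v=0$, Plancherel's theorem gives
\begin{equation}\label{curl}
\|\nabla v\|=\|\curl v\|,\qquad [\nabla v]=[\curl v].
\end{equation}

We use two textbook facts about the space of $f\in L^2(0,T;H^1)$ with $\partial_tf\in L^2(0,T;H^{-1})$; see \cite[Chapter III, Lemma 1.2 and Theorem 2.1]{Temam}. First, its elements belong to $\CC([0,T];L^2)$ and satisfy $\ddt\|f\|^2=2\langle\partial_tf,f\rangle$. Second, its bounded sets are relatively compact in $L^2((0,T)\times B)$ for every ball $B$ (the Aubin--Lions lemma).

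The following inequalities are standard for equations with horizontal viscosity.

\begin{lemma}\label{tri}
Let $v,g\in H^{1,0}$. For $f\in H^{0,1}$,
\begin{equation}\label{tri1}
\int|f||v||g|\dd x\le C\|f\|^{1/2}\|\partial_zf\|^{1/2}[v][g].
\end{equation}
If $v$ is a divergence free vector field and $f\in H^{1,1}$, then
\begin{equation}\label{tri2}
|\langle v\cdot\nabla f,g\rangle|\le C\|\nabla f\|^{1/2}\|\nabla_h\partial_zf\|^{1/2}[v][g].
\end{equation}
\end{lemma}

\begin{proof}
Integrating $\partial_z|f|^2$ from $z=\pm\infty$, we get
\begin{equation}\label{trace}
\int_{\RR^2}\sup_z|f|^2\dd x_h\le\|f\|\|\partial_zf\|.
\end{equation}
Ladyzhenskaya's inequality $\|\phi\|_{L^4}^2\le C\|\phi\|_{L^2}\|\nabla\phi\|_{L^2}$ on $\RR^2$ gives $\int\|g(\cdot,z)\|_{L^4}^2\dd z\le C[g]^2$, and likewise for $v$. Now \eqref{tri1} follows from H\"older's inequality with exponents $(2,4,4)$ in $x_h$ and $(\infty,2,2)$ in $z$.

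For \eqref{tri2}, write $v\cdot\nabla f=v^h\cdot\nabla_hf+v^z\partial_zf$. Apply \eqref{tri1} to the triples $(\nabla_hf,v^h,g)$ and $(v^z,\partial_zf,g)$, and use $\|\partial_zv^z\|=\|\nabla_h\cdot v^h\|\le\|\nabla_hv\|$.
\end{proof}

\subsection{Axisymmetric fields and the regularized system}

Fix a radial function $\varphi\in C_c^\infty(B(0,1))$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi_\eps=\eps^{-3}\varphi(\cdot/\eps)$. Convolution with $\varphi_\eps$ preserves symmetry.

\begin{lemma}\label{axis}
Let $u\in H^1$ be axisymmetric without swirl.
\begin{enumerate}
\item[(i)] If $u\in H^\infty$, then $|\Omega|\le|\nabla_h\omega|$, and $\|\Omega\|_{H^m}\le C_m\|\omega\|_{H^{m+1}}$ for all integers $m\ge0$.
\item[(ii)] If $\Omega\in L^2$, then $\|r^{-1}(\varphi_\eps*\omega)\|\le C\|\Omega\|$ for all $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound follows from $(e_\theta\cdot\nabla)\omega=-\Omega e_r$. The component $\omega_2=x_1\Omega$ is odd in $x_1$, so $\Omega(x)=\int_0^1(\partial_1\omega_2)(sx_1,x_2,z)\dd s$. Differentiate this formula and use Minkowski's inequality with $\int_0^1s^{-1/2}\dd s=2$.

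(ii) On the ball $B(x,\eps)$ we have $|\omega|\le(r+\eps)|\Omega|$, where $r=|x_h|$. Hence $r^{-1}|\varphi_\eps*\omega|\le2\varphi_\eps*|\Omega|$ where $r\ge\eps$. Where $r<\eps$, part (i) applied to $\varphi_\eps*u$ gives
\[
r^{-1}|\varphi_\eps*\omega|\le|\nabla\varphi_\eps|*|\omega|\le2\eps|\nabla\varphi_\eps|*|\Omega|.
\]
The $L^1$ norms of $\varphi_\eps$ and $\eps\nabla\varphi_\eps$ do not depend on $\eps$, so Young's inequality applies.
\end{proof}

For $0\le\eps\le1$ put
\[
\nabla_\eps=(\nabla_h,\sqrt\eps\,\partial_z),\qquad \Delta_\eps=\Delta_h+\eps\partial_z^2,\qquad \LL=\partial_t+u\cdot\nabla-\Delta_\eps .
\]
Let $(B_\eps)$ be the system \eqref{B} with $\Delta_\eps$ in place of $\Delta_h$ in both equations. We regularize in this way because it preserves the cancellation behind $\Gamma$. The triple $W:=(u,\rho,\omega)$ then satisfies
\begin{equation}\label{W}
\LL W=\big(\rho e_z-\nabla p,\ \ 0,\ \ \omega\cdot\nabla u+\curl(\rho e_z)\big).
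\end{equation}
For $\eps>0$ the system is parabolic, and the usual fixed point argument gives the next lemma (see the Appendix).

\begin{lemma}\label{local}
Let $\eps>0$. For symmetric data in $H^\infty$ with divergence free velocity, $(B_\eps)$ has a symmetric solution in $\CC^1([0,T^*);H^\infty)$ such that either $T^*=\infty$ or $\int_0^{T^*}\|u\|_{H^2}^2\dd t=\infty$.
\end{lemma}

\section{A priori estimates}\label{s3}

\subsection{Energy and vorticity estimates}

\begin{proposition}\label{H1}
The solutions of Lemma \ref{local} satisfy, for $T<T^*$,
\[
\sup_{[0,T]}\|(W,\Omega)\|^2+\int_0^T\|\nabla_\eps(W,\Omega)\|^2\dd t\le C_0,
\]
where $C_0$ depends only on upper bounds for $T$ and $\|(W,\Omega)(0)\|$.
\end{proposition}

\begin{proof}
By Lemma \ref{axis}(i), $\Omega\in\CC^1([0,T];H^\infty)$. Since $\LL(\Omega x^\perp)=(\LL\Omega-\frac2r\partial_r\Omega)x^\perp+\Omega u^re_\theta$, the identities \eqref{axi} turn the vorticity equation into $\LL\Omega=\frac2r\partial_r\Omega-\frac1r\partial_r\rho$. As $\LL\rho=0$, the function $\Gamma=\Omega-\rho/2$ solves $\LL\Gamma=\frac2r\partial_r\Gamma$. Therefore
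\[
\frac12\ddt\|(\rho,\Gamma)\|^2+\|\nabla_\eps(\rho,\Gamma)\|^2=2\pi\int_\RR\int_0^\infty\partial_r(\Gamma^2)\dd r\dd z\le0 .
\]
This proves the bound on $\Omega=\Gamma+\rho/2$, and so controls $[\Omega]$ in $L^4(0,T)$.

Next, test \eqref{W} with $W$. Using \eqref{axi}, then \eqref{tri1} with $\|u\|\|\partial_zu\|\le\|W\|^2$, we find
\begin{align*}
\frac12\ddt\|W\|^2+\|\nabla_\eps W\|^2
&=\int\big(\rho u^z-\omega_\theta\partial_r\rho+u^r\Omega\,\omega_\theta\big)\dd x\\
&\le\|W\|^2+[W]^2+C\|W\|[\Omega][W]\\
&\le\tfrac12\|\nabla_hW\|^2+C\big(1+[\Omega]^2\big)\|W\|^2 .
\end{align*}
Gronwall's lemma gives the bound on $W$.
\end{proof}

\subsection{The difference of two solutions and the vertical derivative}

Symmetry plays no role in this subsection. We call a distributional solution of $(B_\eps)$ \emph{strong} if $W\in\EE$ and $\partial_zW\in\EE$. For such a solution $u\in L^\infty_\loc(\RR_+;L^3)$ and $W\in L^2_\loc(\RR_+;L^6)$ by Sobolev embedding, so $u\otimes W\in L^2_\loc(\RR_+;L^2)$. Writing the nonlinear terms of \eqref{W} in divergence form and removing the pressure with the Leray projector, we obtain
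\begin{equation}\label{dt}
W\in L^2_\loc(\RR_+;H^1),\qquad \partial_tW\in L^2_\loc(\RR_+;H^{-1}),
\end{equation}
with bounds depending only on those of $W$ and $\partial_zW$ in $\EE$. In particular $W\in\CC(\RR_+;L^2)$. It follows that $\partial_zW(t)\in L^2$ for every $t$, and that $\partial_zW$ is weakly continuous in $L^2$.

\begin{proposition}\label{key}
Let $0\le\eps\le1$.
\begin{enumerate}
\item[(i)] Two strong solutions of $(B_\eps)$ with the same data coincide.
\item[(ii)] For a strong solution put $Y=\|\partial_zW\|$, $D=\|\nabla_h\partial_zW\|$ and $M=1+[\omega]^4+\|\nabla_hW\|^2$. Then, for all $0\le s\le t$,
\begin{equation}\label{vert}
Y(t)^2-Y(s)^2+2\int_s^tD^2\dd t'\le\int_s^t\big(D^2+CM(1+Y^2)\big)\dd t' .
\end{equation}
If $\eps=0$, the same bound holds for the absolute value of the left side.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ and $\widetilde W$ come from two strong solutions, and write $w=W-\widetilde W=(v,\sigma,\zeta)$, so that $\zeta=\curl v$. By \eqref{dt} we may test the difference of the equations \eqref{W} with $w$. The pressure and the term $\tilde u\cdot\nabla w$ drop out, which leaves
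\begin{equation}\label{bal}
\frac12\ddt\|w\|^2+\|\nabla_\eps w\|^2=R,
\end{equation}
where
\[
R=-\langle v\cdot\nabla W,w\rangle+\langle\zeta\cdot\nabla u,\zeta\rangle+\langle\tilde\omega\cdot\nabla v,\zeta\rangle+\langle\curl(\sigma e_z),\zeta\rangle+\langle\sigma,v^z\rangle .
\]
The fields $v$, $\zeta$ and $\tilde\omega$ are divergence free, so \eqref{tri2} applies to the first three terms. By \eqref{curl}, the second and third are bounded by $C[\omega][\zeta]^2$ and $C[\tilde\omega][\zeta]^2$. The fourth is bounded by $\|\nabla_h\sigma\|\|\zeta\|\le[w]^2$. Thus
\begin{equation}\label{R}
|R|\le C\|\nabla W\|^{1/2}D^{1/2}[v][w]+C\big(1+[\omega]+[\tilde\omega]\big)[w]^2+\|w\|^2 .
\end{equation}

(i) Since $[v]\le[w]$ and $[w]^2=\|w\|\|\nabla_hw\|$, inequality \eqref{R} gives
\[
|R|\le\|\nabla_hw\|^2+C\big(1+\|\nabla W\|D+[\omega]^2+[\tilde\omega]^2\big)\|w\|^2 .
\]
The coefficient of $\|w\|^2$ is locally integrable in time. By Gronwall's lemma, $w(0)=0$ implies $w=0$.

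(ii) For $\delta>0$, take the strong solution $\widetilde W(t,x)=W(t,x+\delta e_z)$. Then
\[
[\tilde\omega]=[\omega],\qquad [v]\le\delta[\partial_zu]\le\delta[\omega],\qquad \|w\|\le\delta Y,\qquad \|\nabla_hw\|\le\delta D .
\]
Insert these bounds and $\|\nabla W\|\le\|\nabla_hW\|+Y$ into \eqref{R}:
\begin{align*}
\delta^{-2}|R|&\le C[\omega]\big(\|\nabla_hW\|+Y\big)^{1/2}Y^{1/2}D+C\big(1+[\omega]\big)YD+Y^2\\
&\le\tfrac12D^2+C[\omega]^2\|\nabla_hW\|Y+C\big(1+[\omega]^2\big)Y^2\\
&\le\tfrac12D^2+CM(1+Y^2).
\end{align*}
Multiply \eqref{bal} by $2\delta^{-2}$, integrate over $[s,t]$ and discard the nonnegative term containing $\eps\|\partial_zw\|^2$. As $\delta\to0$, we have $\delta^{-1}\|w\|\to Y$ at every time, and $\delta^{-1}\|\nabla_hw\|\to D$ in $L^2(s,t)$ by dominated convergence. This proves \eqref{vert}. When $\eps=0$ nothing is discarded, so the bound is two-sided.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s4}

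\emph{Existence.} For $0<\eps\le1$, let $(u^\eps,\rho^\eps)$ be the solution of $(B_\eps)$ with data $\varphi_\eps*(u_0,\rho_0)$ given by Lemma \ref{local}. By the hypotheses and Lemma \ref{axis}(ii), the initial values of $W^\eps$, $\Omega^\eps$ and $\partial_zW^\eps$ are bounded in $L^2$ uniformly in $\eps$. We have $\|u^\eps\|_{H^2}\le C(\|u^\eps\|+\eps^{-1/2}\|\nabla_\eps\omega^\eps\|)$, so Proposition \ref{H1} shows that $T^*=\infty$.

The same proposition bounds $W^\eps$ and $\Omega^\eps$ in $\EE$, and hence $M$ in $L^1_\loc(\RR_+)$, uniformly in $\eps$. Then \eqref{vert} with $s=0$ and Gronwall's lemma bound $\partial_zW^\eps$ in $\EE$.

By \eqref{dt} and the Aubin--Lions lemma, $(u^\eps,\rho^\eps)$ converges in $L^2_\loc(\RR_+\times\RR^3)$ along a sequence $\eps\to0$. We can therefore pass to the limit in the weak formulation, including the initial condition. The limit $(u,\rho)$ is a symmetric solution of \eqref{B}, and weak lower semicontinuity gives $W,\partial_zW,\Omega\in\EE$. In particular $u$, $\rho$ and $\omega$ lie in $L^2_\loc(\RR_+;H^{1,1})$. By \eqref{curl} so does $\nabla u$, and hence $u\in L^2_\loc(\RR_+;H^{1,2}\cap H^{2,1})$.

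\medskip
\noindent\emph{Continuity in time.} The solution is strong, so $W$ is continuous and $\partial_zW$ is weakly continuous in $L^2$. The two-sided form of \eqref{vert} shows that $\|\partial_zW\|$ is continuous. Hence $\partial_zW\in\CC(\RR_+;L^2)$. This gives $u\in\CC(\RR_+;H^1)$, $\partial_z\omega\in\CC(\RR_+;L^2)$ and $\rho\in\CC(\RR_+;H^{0,1})$.

\medskip
\noindent\emph{Uniqueness.} Every solution in the class of the theorem is strong, so Proposition \ref{key}(i) applies. \qed

\section{Proof of Theorem \ref{thm2}}\label{s5}

We first bound the vorticity pointwise. As in Bernstein's method, we add a multiple of $\rho^2$ to $|\omega|^2$, so that the dissipation of $\rho$ absorbs the buoyancy term.

\begin{proposition}\label{Linf}
For a solution given by Lemma \ref{local}, put $a=[\omega]$ and
\[
A(t)=\int_0^t\big(s^{-3/4}+\tfrac14s^{-1/4}a(s)^2\big)\dd s .
\]
Then, for $0<T<T^*$,
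\[
\|\omega(T)\|_{L^\infty}^2\le\exp\Big(\frac12+\frac12\int_0^Ta^2\dd t\Big)\Big(\|\omega(0)\|_{L^\infty}^2+e^{A(T)}\|\rho(0)\|\|\partial_z\rho(0)\|\Big).
\]
\end{proposition}

\begin{proof}
The function $u^r$ vanishes on the axis, and $|\partial_ru^r|^2+|u^r/r|^2\le|\nabla_hu|^2$. With \eqref{trace} and \eqref{curl}, this gives
\[
|u^r|^2\le\int_0^\infty2\Big|\frac{u^r}{r}\Big||\partial_ru^r|\,r\dd r\le\sup_z\int_{\RR^2}|\nabla_hu|^2\dd x_h\le a^2 .
\]
Let $Q=|\omega|^2+T\rho^2$. By \eqref{W}, \eqref{axi} and the bound $|\Omega|\le|\nabla_h\omega|$,
\[
\LL Q\le\big(2u^r\omega_\theta\Omega-2\Omega^2\big)+\big(2|\omega||\partial_r\rho|-2T|\partial_r\rho|^2\big)\le cQ,\qquad c:=\frac{a^2}2+\frac1{2T}.
\]

We compare $Q$ with a supersolution independent of $z$. The function $g(x_h)=\sup_z\rho(0,x_h,z)^2$ is bounded and Lipschitz, and $\|g\|_{L^1}\le\|\rho(0)\|\|\partial_z\rho(0)\|$ by \eqref{trace}. Set
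\[
\tau=t+\tfrac45t^{5/4},\qquad k=\frac1{4\pi\tau}e^{-|x_h|^2/(4\tau)},\qquad b=\frac{|x_h|}{2\tau}.
\]
Then $|\nabla_hk|=bk$, $\Delta_hk=(b^2-\tau^{-1})k$ and $\partial_tk=(1+t^{1/4})\Delta_hk$. Since $\tau\ge t$,
\[
(\partial_t-\Delta_h)k-a|\nabla_hk|=\big(t^{1/4}b^2-ab-t^{1/4}\tau^{-1}\big)k\ge-A'k .
\]
As $|u^h|\le a$ and $g\ge0$, the horizontal convolution $G=e^{A}\,k*g\ge0$ satisfies $\LL G\ge0$ for $t>0$, and $G(0)=g$. Consequently
\[
F=e^{-\int_0^tc}\,Q-\|\omega(0)\|_{L^\infty}^2-TG
\]
satisfies $\LL F\le0$ and $F(0)\le0$. Its positive part tends to zero as $|x|\to\infty$, uniformly on $[0,T]$. At a positive maximum of $e^{-t}F$ we would have $\LL F\ge F>0$, so $F\le0$. It remains to note that $TG(T)\le e^{A(T)}\|g\|_{L^1}$.
\end{proof}

We now prove the theorem. Put $U=(u,\rho)$, and consider solutions with $W\in\EE$ and $\partial_zU\in\EE$. For these, \eqref{dt} and Proposition \ref{key} hold with $U$ in place of $W$, by the same proofs with the third component deleted. Indeed, now $w=(v,\sigma)$ and $R=-\langle v\cdot\nabla U,w\rangle+\langle\sigma,v^z\rangle$, and the bounds $u\in L^\infty_\loc(\RR_+;L^3)$ and $[\partial_zu]\le[\omega]$ are still available.

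Since $\partial_zU(0)\in L^2$, the argument of Section \ref{s4} gives a unique solution with $W,\partial_zU,\Omega\in\EE$, and shows that $U\in\CC(\RR_+;H^{0,1})$. From $u,\omega\in\EE$ and the continuity of $u$ in $L^2$ we get $u\in\CC_w(\RR_+;H^1)\cap L^2_\loc(\RR_+;H^{1,1}\cap H^{2,0})$. The bound $\|\rho^\eps(t)\|\le\|\rho_0\|$ passes to the limit, so $\rho\in\CC_b(\RR_+;L^2)$.

Suppose finally that $\omega_0\in L^\infty$. By Proposition \ref{H1}, $[\omega^\eps]^2$ is bounded in $L^2(0,T)$ uniformly in $\eps$, and so $A(T)$ is bounded by the Cauchy--Schwarz inequality. Proposition \ref{Linf} then gives $\omega\in L^\infty_\loc(\RR_+;L^\infty)$. The Calder\'on--Zygmund inequality $\|\nabla u\|_{L^q}\le Cq\|\omega\|_{L^q}$, valid for divergence free $u\in H^1$ and $2\le q<\infty$ (see \cite[Chapter 3]{Chemin}), yields $\nabla u\in L^\infty_\loc(\RR_+;L)$. \qed

\begin{remark}\label{misprint}
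If the solution of Theorem \ref{thm2} has $u\in L^2(0,1;H^{1,2}\cap H^{2,1})$, then $\partial_z\omega_0\in L^2$. Indeed, the quantities $Y$ and $D$ built from $W$ then lie in $L^2(0,1)$. Theorem \ref{thm1} applies from almost every time $s\in(0,1)$, and by uniqueness the solution is strong on $[s,\infty)$. The two-sided form of \eqref{vert} gives
\[
Y(s)^2\le Y(1)^2+\int_s^1\big(3D^2+CM(1+Y^2)\big)\dd t,\qquad 0<s\le1 .
\]
By Gronwall's lemma $Y$ stays bounded as $s\to0$, and the claim follows by weak continuity. The vorticity $\omega_0=\mathbf 1_{\{1<r<2,\ |z|<1\}}e_\theta$ satisfies all the hypotheses of Theorem \ref{thm2}, but $\partial_z\omega_0\notin L^2$.
\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{local}]
With $U=(u,\rho)$ and the Leray projector $\mathcal P$, the system reads
\[
\partial_tU-\Delta_\eps U=N(U):=\big(\mathcal P(\rho e_z-\dv(u\otimes u)),\,-\dv(\rho u)\big).
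\]
Let $m\ge2$ be an integer. The product estimate $\|fg\|_{H^m}\le C_m(\|f\|_{L^\infty}\|g\|_{H^m}+\|g\|_{L^\infty}\|f\|_{H^m})$ shows that $N:H^m\to H^{m-1}$ is Lipschitz on bounded sets, with
\[
\|N(U)\|_{H^{m-1}}\le C_m(1+\|U\|_{L^\infty})\|U\|_{H^m}.
\]
Moreover $\|e^{t\Delta_\eps}\|_{H^{m-1}\to H^m}\le1+(\eps t)^{-1/2}$. The contraction principle, applied to Duhamel's formula, gives a unique maximal solution in $\CC([0,T_m);H^m)$, whose norm is unbounded if $T_m<\infty$.

The energy inequality for the heat equation gives
\[
\|U(t)\|_{H^m}^2\le\|U(0)\|_{H^m}^2+C_{m,\eps}\int_0^t\big(1+\|U\|_{L^\infty}^2\big)\|U\|_{H^m}^2\dd s .
\]
Thus $T_m<\infty$ forces $\int_0^{T_m}\|U\|_{L^\infty}^2\dd t=\infty$. Since $H^2\subset L^\infty$, all the $T_m$ equal $T^*:=T_2$, and $U\in\CC^1([0,T^*);H^\infty)$. The maximum principle gives $\|\rho(t)\|_{L^\infty}\le\|\rho(0)\|_{L^\infty}$, so $T^*<\infty$ forces $\int_0^{T^*}\|u\|_{H^2}^2\dd t=\infty$. Finally, the system is invariant under the orthogonal maps fixing $e_z$, so the solution is symmetric by uniqueness.
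\end{proof}

\end{document}
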